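\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathscr L}
\newcommand{\Dom}{\mathcal O}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Bs}{\mathbb B}
\newcommand{\Ls}{\mathbb L}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\V}{\mathcal V}
\newcommand{\Der}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
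\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Transport noise and the no-slip condition]{Stochastic maximal regularity for the Stokes system with transport noise and no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stochastic maximal $L^p(L^q)$-regularity for the Stokes system with Stratonovich transport noise on bounded smooth domains with no-slip boundary conditions. The noise can be arbitrarily large. It only has to be H\"older continuous, divergence free and tangent to the boundary. The estimates hold on the half-line with power weights and include the trace estimates. They cover the spaces $H^{1+s,q}$ with $-1+1/q<s<1/q$ and $|s|$ below the H\"older exponent, and we show that the threshold $1/q$ is optimal. As a consequence, the Navier--Stokes equations with such noise are locally well-posed in critical Besov spaces and in $L^d$, although in general they have no $H^2$-solutions, even for smooth data.
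\end{abstract}

\maketitle

\section{Introduction}

Nonlinear stochastic evolution equations are commonly solved in spaces of mixed time-space smoothness,
\begin{equation}\label{eq:mixed}
H^{\theta,p}(\R_+,t^\kappa dt;X_{1-\theta})\cap L^p(\R_+,t^\kappa dt;X_1),\qquad \theta<\tfrac12 .
\end{equation}
This requires two linear results. One is the trace embedding, which converts \eqref{eq:mixed} into bounds that are pointwise in time. Agresti, Lindemulder and Veraar \cite{ALV} proved it for arbitrary interpolation couples, with a view to a priori estimates for stochastic PDEs in spaces with critical scaling. The other is stochastic maximal regularity, which places the solution of the linearized equation in \eqref{eq:mixed}. It is well understood when the noise contains no derivatives of the unknown \cite{NVW,AV20,ALV}. When it does, noise and drift have the same order, and much less is known.

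The central example is the Navier--Stokes system with transport noise. On a bounded $C^\infty$-domain $\Dom\subseteq\R^d$, $d\ge2$, it reads
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
&du=\big[\Delta u-\nabla P-(u\cdot\nabla)u\big]dt+\sum_{n\ge1}\big[(b_n\cdot\nabla)u-\nabla \widetilde P_n\big]\circ dW^n,\\
&\dive u=0,\qquad u|_{\partial\Dom}=0,\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
The fields $b_n$ model the small scales of a turbulent flow, so they are incompressible and do not cross the wall. With $\mathsf n$ the outer normal, we assume that for some $\alpha\in(0,1)$
\begin{equation}\label{eq:b}
b=(b_n)_{n\ge1}\in C^\alpha(\overline\Dom;\ell^2(\N;\R^d)),\qquad \dive b_n=0,\qquad b_n\cdot\mathsf n|_{\partial\Dom}=0 .
\end{equation}
Let $\Pi$ be the Helmholtz projection, $A=-\Pi\Delta$ the Stokes operator and $B_nu=\Pi[(b_n\cdot\nabla)u]$. As usual, \eqref{eq:NS} is understood in It\^o form. Its linear part, with forcing terms, is
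\begin{equation}\label{eq:lin}
du+\Big(A-\frac12\sum_{n\ge1}B_n^2\Big)u\,dt=f\,dt+\sum_{n\ge1}(B_nu+g_n)\,dW^n,\qquad u(0)=u_0 .
\end{equation}

\begin{problem}\label{pro}
Let $p>2$ and $q\ge2$, and let $b$ be of arbitrary size.
\begin{enumerate}[{\rm(1)}]
\item Does \eqref{eq:lin} have stochastic maximal $L^p(L^q)$-regularity?
\item How much spatial smoothness do its solutions have?
\end{enumerate}
\end{problem}

Without a boundary the answers are known. For the whole space see \cite{MR}. On the torus, Agresti and Veraar \cite{AV24} proved maximal regularity and deduced well-posedness in critical spaces. On domains, energy methods give weak solutions of \eqref{eq:NS}, see \cite{BCF,FG}. Small $b$ can be treated by perturbation \cite{NVWb}, and exponents slightly above $2$ by extrapolation \cite{BV}. Strong solutions, that is, solutions in $L^2(0,\tau;H^2)$, have been constructed in the periodic case and, for $d=2$, under Navier slip conditions; see \cite{Go} and its references. For scalar equations, tangency of $b$ is the familiar compatibility condition which gives full regularity up to the boundary \cite{Fl,Du20,Du26}. That theory does not extend to \eqref{eq:lin}, because $\Pi$ destroys the no-slip condition. To our knowledge Problem \ref{pro} has been open even for smooth $b$; see \cite{AV25} for a survey of the area.

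Our main result answers the first question. Below $\Hs^{r,q}$ and $\Bs^r_{q,p}$ are the Bessel potential and Besov scales of the Stokes operator (see Section \ref{s:prel}), and $w_\kappa(t)=t^\kappa$.

\begin{theorem}\label{t:main}
Assume \eqref{eq:b}. Let $q\in[2,\infty)$, $p\in(2,\infty)$, $\kappa\in[0,\frac p2-1)$ and
\[
-1+\tfrac1q<s<\tfrac1q,\qquad |s|<\alpha .
\]
Set $X_\beta=\Hs^{s-1+2\beta,q}$, $Y=\gamma(\ell^2,X_{1/2})$ and $Z_\kappa=\Bs^{1+s-2(1+\kappa)/p}_{q,p}$. Let $u_0$ be $\F_0$-measurable, let $f,g$ be progressively measurable, and suppose that
\[
J:=\E\|u_0\|_{Z_\kappa}^p+\E\|f\|^p_{L^p(\R_+,w_\kappa;X_0)}+\E\|g\|^p_{L^p(\R_+,w_\kappa;Y)}<\infty .
\]
Then \eqref{eq:lin} has a unique solution $u$ on $\R_+$, and for all $\beta\in[0,\frac12)$,
\[
\E\|u\|^p_{H^{\beta,p}(\R_+,w_\kappa;X_{1-\beta})}+\E\|u\|^p_{C_{\rm b}([0,\infty);Z_\kappa)}+\E\|u\|^p_{C_{{\rm b},\kappa/p}(\R_+;Z_0)}\lesssim J .
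\]
\end{theorem}

For the Stokes operator, the half-line estimates of \cite[Theorem 6.5]{ALV} thus survive the addition of transport noise of any size. We complement this as follows.
\begin{itemize}
\item The threshold $1/q$ is optimal, which answers the second question up to the endpoint $s=1/q$. For example, if $d=3$ and $b\ne0$ is of class $C^1$, there are solenoidal $u_0\in C_c^\infty$ for which neither the Stokes nor the Navier--Stokes system has a local strong solution. This happens even if $b$ vanishes near the wall (Corollary \ref{c:nostrong}).
\item System \eqref{eq:NS} is locally well-posed in critical spaces $\Bs^{d/q-1}_{q,p}$. It obeys a Serrin criterion, and small data give global solutions with high probability (Theorem \ref{t:NS}).
\item Data in $L^d$ give solutions which are H\"older continuous up to the wall, of any parabolic order below $1$. These solutions are global if $d=2$ (Corollary \ref{c:Kato}).
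\end{itemize}

In the proof we move with the stochastic flow of a smooth approximation of $b$. For scalar equations this is Kunita's method of characteristics \cite{Ku}, recently used in \cite{ASV}. Transforming solenoidal fields by push-forward goes back to work on moving domains \cite{IW}. For the Stokes system these tools do not suffice. The push-forward preserves the constraints on $u$ but not the form of the pressure term, and one arrives at
\[
d\big(v+M(t)v\big)+Av\,dt=\dots
\]
The operator $M(t)$ is small. However, it is as rough in time as a Brownian motion, and it contains $\Pi$, so in general it acts neither on $X_1$ nor on $X_0$. The main new observation is that it is nevertheless a perturbation in $H^{\theta,p}(X_{1-\theta})$. We need $\theta<1/2$ for $M$ to be a multiplier in time, and $s+1-2\theta<1/q$ for $X_{1-\theta}$ not to see the no-slip condition. Such a $\theta$ exists precisely if $s<1/q$. The flow has to be restarted at random times. The weighted trace embedding of \cite{ALV} allows us to do this without losing moments.

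\medskip
Overview:
\begin{itemize}
\item Section \ref{s:prel} contains the spaces and the known estimates for $b=0$.
\item Section \ref{s:pert} treats rough perturbations of the time derivative.
\item Section \ref{s:proof} proves Theorem \ref{t:main}.
\item Section \ref{s:opt} shows that the threshold $1/q$ is optimal.
\item Section \ref{s:NS} gives the applications to \eqref{eq:NS}.
\end{itemize}

\subsubsection*{Notation}
The $W^n$ are independent Brownian motions with respect to a filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions, and $g\,dW=\sum_ng_n\,dW^n$. The space $C_{{\rm b},\eta}(\R_+;X)$ consists of the continuous functions on $\R_+=(0,\infty)$ with $\sup_tt^\eta\|u(t)\|_X<\infty$. We write $D\phi$ for the Jacobian matrix, $q'=q/(q-1)$, and $\lb\cdot,\cdot\rb$ for all dualities extending the $L^2$-pairing. Constants in the estimates of Sections \ref{s:prel}--\ref{s:proof} do not depend on the stochastic basis.

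\section{Preliminaries}\label{s:prel}

In Sections \ref{s:prel}--\ref{s:proof} the parameters are those of Theorem \ref{t:main}, and $\mu$ denotes either $0$ or $\kappa$.

\subsection{The Stokes scale}
The facts in this paragraph hold for all $q\in(1,\infty)$. Let $H^{r,q}$ be the Bessel potential space of vector fields on $\Dom$, defined by restriction. If $-1+1/q<r<1/q$, its dual is $H^{-r,q'}$. By regularity for the Neumann problem and duality, $\Pi$ is bounded on $H^{r,q}$ for all $r>-1+1/q$. On $\Ls^q=\Pi L^q$ the Stokes operator has a compact inverse and a bounded $H^\infty$-calculus of angle less than $\pi/2$, see \cite{NS}. For $r\ge0$ let $\Hs^{r,q}$ be the domain of $A^{r/2}$ and let $\Hs^{-r,q}=(\Hs^{r,q'})^*$. These spaces form a complex interpolation scale, and $\Bs^r_{q,p}$ denotes the associated real interpolation scale. By Giga's theorem \cite{Gi} and duality,
\begin{equation}\label{eq:scale}
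\Hs^{r,q}=\begin{cases}\Pi H^{r,q},&-1+\frac1q<r<\frac1q,\\[2pt]
\{u\in H^{r,q}:\dive u=0,\ u|_{\partial\Dom}=0\},&\frac1q<r\le2.\end{cases}
\end{equation}
The space $\V=\{\psi\in C^\infty(\overline\Dom;\R^d):\dive\psi=0,\ \psi|_{\partial\Dom}=0\}$ is dense in $\Hs^{r,q}$ for $r\le2$. For Hilbert spaces $H_1,H_2$ and $|r|<a\le1$ we have the standard multiplier estimate (see e.g.\ \cite{MV})
\begin{equation}\label{eq:mult}
\|mz\|_{H^{r,q}(\Dom;H_2)}\lesssim\|m\|_{C^a(\overline\Dom;\calL(H_1,H_2))}\|z\|_{H^{r,q}(\Dom;H_1)} .
\end{equation}

The space $X_{1/2}$ is described by the first line of \eqref{eq:scale}, while $X_1$ and $X_0^*=\Hs^{1-s,q'}$ are described by the second. We have $\lb Au,\psi\rb=\lb\nabla u,\nabla\psi\rb$ for $u\in X_1$ and $\psi\in X_0^*$. The space $Y$ consists of the sequences in $H^{s,q}(\Dom;\ell^2)$ with entries in $X_{1/2}$. Moreover,
\[
Z_\mu=(X_0,X_1)_{1-\frac{1+\mu}p,p},\qquad Z_0\hookrightarrow Z_\kappa\hookrightarrow X_{1/2}.
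\]
As $X_1$ is reflexive, Ehrling's lemma holds in the following form. If $R:X_1\to X_0$ is compact and $X_1$ embeds into a Banach space $E$, then for all $\eps>0$
\begin{equation}\label{eq:Ehrling}
\|Rx\|_{X_0}\le\eps\|x\|_{X_1}+C_\eps\|x\|_E,\qquad x\in X_1 .
\end{equation}

\subsection{Solutions}
Fix $\alpha'\in(|s|,\alpha)$. For $c\in C^{\alpha'}(\overline\Dom;\ell^2(\N;\R^d))$ define
\[
B_cu=\big(\Pi[(c_n\cdot\nabla)u]\big)_{n\ge1},\qquad \lb B_c^\star z,\psi\rb=\sum_{n\ge1}\lb z_n,(c_n\cdot\nabla)\psi\rb,\quad\psi\in X_0^* .
\]
By \eqref{eq:mult},
\begin{equation}\label{eq:Bbound}
\|B_c\|_{\calL(X_1,Y)}+\|B_c^\star\|_{\calL(Y,X_0)}\lesssim\|c\|_{C^{\alpha'}} .
\end{equation}
Write $B=B_b$. Since the $b_n$ are solenoidal, the rigorous meaning of $-\sum_nB_n^2$ is $B^\star B$.

\begin{definition}
Let $\sigma$ be a bounded stopping time. A \emph{solution} of \eqref{eq:lin} on $[0,\sigma]$, with weight $w_\mu$, is an adapted process $u\in L^p(\Omega;L^p(0,\sigma,w_\mu;X_1))$ with continuous paths in $X_0$ such that a.s.
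\[
u(t)=u_0+\int_0^t\big(f-Au-\tfrac12B^\star Bu\big)dr+\int_0^t(Bu+g)\,dW,\qquad t\in[0,\sigma].
\]
A solution on $\R_+$ is a solution on every $[0,T]$. Unless stated otherwise, the weight is $w_\kappa$.
\end{definition}

\subsection{Estimates without transport noise}
Since $s<1/q$, we can fix $\theta$ and $\vartheta$ with
\begin{equation}\label{eq:theta}
\frac{1+\kappa}p<\theta<\vartheta<\frac12,\qquad s+1-2\theta<\frac1q .
\end{equation}
Then $X_{1-\theta}$ is described by the first line of \eqref{eq:scale}. Set
\[
\MR_\mu=H^{\theta,p}(\R_+,w_\mu;X_{1-\theta})\cap L^p(\R_+,w_\mu;X_1).
\]
Let $S(t)=e^{-tA}$, and let $S*f$ and $S\diamond g$ be the deterministic and the stochastic convolution.

\begin{proposition}\label{p:base}
The following hold.
\begin{enumerate}[{\rm(1)}]
\item $\MR_\mu\hookrightarrow C_{\rm b}([0,\infty);Z_\mu)\cap C_{{\rm b},\mu/p}(\R_+;Z_0)$.
\item $\|Sx\|_{\MR_\mu}\lesssim\|x\|_{Z_\mu}$ and $\|S*f\|_{\MR_\mu}\lesssim\|f\|_{L^p(\R_+,w_\mu;X_0)}$.
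\item $\E\|S\diamond g\|^p_{\MR_\mu}\lesssim\E\|g\|^p_{L^p(\R_+,w_\mu;Y)}$ for progressively measurable $g$.
\end{enumerate}
In {\rm(2)} and {\rm(3)} one may replace $\theta$ by any number in $[0,\frac12)$. For $b=0$, the unique solution of \eqref{eq:lin} is $Su_0+S*f+S\diamond g$.
\end{proposition}

Part (1) is \cite[Theorem 1.2]{ALV} for the couple $(X_{1-\theta},X_1)$, together with reiteration. Part (2) is weighted maximal regularity combined with the mixed derivative embedding \cite{PS,MS}. Part (3) is due to \cite{NVW,AV20}; see \cite[Theorem 6.5]{ALV} and the comment after its proof. It applies because $X_{1/2}$ is isomorphic to $\Ls^q$.

\section{Rough perturbations of the time derivative}\label{s:pert}

This section is deterministic. We use the following facts from \cite[Section 3.3]{ALV}, valid for UMD spaces $E$.
\begin{itemize}
\item The operator $\Der=\partial_t$ on $L^p(\R_+,w_\mu;E)$ with zero initial condition has a bounded $H^\infty$-calculus of angle $\pi/2$. Since $\theta>(1+\mu)/p$, the domain of $\Der^\theta$ is
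\[
{}_0H^{\theta,p}(\R_+,w_\mu;E)=\{v\in H^{\theta,p}(\R_+,w_\mu;E):v(0)=0\},
\]
and $C_c^\infty(\R_+;E)$ is dense in it.
\item Left translations are contractive on $L^p(\R_+,w_\mu;E)$. With $\widetilde\Der=-\partial_t$ the negative of their generator, the domain of $\widetilde\Der^\theta$ is $H^{\theta,p}(\R_+,w_\mu;E)$. If the integral
\begin{equation}\label{eq:Bal}
\int_0^\infty h^{-1-\theta}\big(v-v(\cdot+h)\big)\,dh
\end{equation}
converges absolutely in $L^p(\R_+,w_\mu;E)$, then $v$ lies in this domain and the integral is a fixed multiple of $\widetilde\Der^\theta v$.
\end{itemize}
The norm of $C^\vartheta([0,\infty);\calL(E))$ includes the supremum norm.

\begin{lemma}\label{l:timemult}
Let $E$ be a UMD space and $M\in C^\vartheta([0,\infty);\calL(E))$. Then
\[
\|Mv\|_{H^{\theta,p}(\R_+,w_\mu;E)}\lesssim\|M\|_{C^\vartheta}\|v\|_{H^{\theta,p}(\R_+,w_\mu;E)}.
\]
\end{lemma}

\begin{proof}
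By density let $v\in W^{1,p}(\R_+,w_\mu;E)$, so that \eqref{eq:Bal} converges absolutely. Write
\[
Mv-(Mv)(\cdot+h)=M\big(v-v(\cdot+h)\big)+\big(M-M(\cdot+h)\big)v(\cdot+h).
\]
The last term has norm at most $2\|M\|_{C^\vartheta}\min\{h^\vartheta,1\}\|v\|_{L^p(w_\mu)}$, and $\vartheta>\theta$. Hence \eqref{eq:Bal} converges absolutely for $Mv$, and
\[
\|\widetilde\Der^\theta(Mv)-M\widetilde\Der^\theta v\|_{L^p(w_\mu)}\lesssim\|M\|_{C^\vartheta}\|v\|_{L^p(w_\mu)} .\qedhere
\]
\end{proof}

By maximal regularity, $\mathcal Rk:=(S*k)'=k-AS*k$ is bounded on $L^p(\R_+,w_\mu;X_\beta)$ for every $\beta$. The next lemma shows that $\mathcal R$ turns time smoothness into space smoothness.

\begin{lemma}\label{l:R}
The operator $\mathcal R$ is bounded from ${}_0H^{\theta,p}(\R_+,w_\mu;X_{1-\theta})$ into $\MR_\mu$.
\end{lemma}

\begin{proof}
On $L^p(\R_+,w_\mu;X_0)$ the operators $\Der$ and $A$ commute and have bounded $H^\infty$-calculi whose angles add up to less than $\pi$. By the mixed derivative theorem \cite[Corollary 4.5.10]{PS}, $\Der^{1-\theta}A^\theta(\Der+A)^{-1}$ is bounded. Let $k\in C_c^\infty(\R_+;X_1)$ and $h=\Der^\theta A^{1-\theta}k$. Since $\mathcal R=\Der(\Der+A)^{-1}$,
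\[
A\mathcal Rk=\Der^{1-\theta}A^\theta(\Der+A)^{-1}h,\qquad \Der^\theta A^{1-\theta}\mathcal Rk=\mathcal Rh .
\]
Both are bounded by $\|h\|_{L^p(\R_+,w_\mu;X_0)}$, and the claim follows by density.
\end{proof}

\begin{proposition}\label{p:pert}
There is $\eps_0>0$ with the following property. Suppose that $M(0)=0$ and that $M$ has norm at most $\eps_0$ in $C^\vartheta([0,\infty);\calL(E))$ both for $E=X_{1/2}$ and for $E=X_{1-\theta}$. Let $y\in\MR_\mu$ and $\tau\in(0,\infty)$, and let $v\in L^p(0,\tau,w_\mu;X_1)$ satisfy
\begin{equation}\label{eq:mass}
v(t)+M(t)v(t)-y(t)=-\int_0^tA(v-y)\,dr\quad\text{for a.e. }t\in(0,\tau).
\end{equation}
Then $v$ is the restriction of some $\bar v\in\MR_\mu$ with $\|\bar v\|_{\MR_\mu}\le2\|y\|_{\MR_\mu}$.
\end{proposition}

\begin{proof}
The function $z(t)=\int_0^t(v-y)\,dr$ satisfies $z'+Az=-Mv$ and $z(0)=0$. Thus $z=-S*(Mv)$, and differentiation gives
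\[
v+\mathcal RMv=y\quad\text{on }(0,\tau).
\]
By Lemma \ref{l:timemult} and $M(0)=0$, multiplication by $M$ maps $\MR_\mu$ into ${}_0H^{\theta,p}(\R_+,w_\mu;X_{1-\theta})$ with norm at most $C\eps_0$. By Lemma \ref{l:R}, for small $\eps_0$ the operator $\mathcal RM$ has norm at most $1/2$ on $\MR_\mu$. Put $\bar v=(I+\mathcal RM)^{-1}y$.

For small $\eps_0$, the norm of $\mathcal RM$ on $L^p(\R_+,w_\mu;X_{1/2})$ is also at most $1/2$. Since $\mathcal RM$ is causal, the same bound holds on $L^p(0,\tau,w_\mu;X_{1/2})$. Both $v$ and $\bar v|_{(0,\tau)}$ solve the above equation in this space, so they coincide.
\end{proof}

\section{Maximal regularity with transport noise}\label{s:proof}

Let $\eps,\delta\in(0,1)$ be small numbers, to be fixed in Lemma \ref{l:short}. Until then, constants $C$ are independent of $\eps$ and $\delta$, and constants $C_\eps$ are independent of $\delta$.

\subsection{The moving frame}
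There are solenoidal fields $\xi_n\in C^\infty(\overline\Dom;\R^d)$, tangent to $\partial\Dom$ and equal to zero for $n>N$, such that
\begin{equation}\label{eq:approx}
\zeta:=b-\xi\quad\text{satisfies}\quad\|\zeta\|_{C^{\alpha'}(\overline\Dom;\ell^2)}\le\eps .
\end{equation}
Indeed, the finite truncations of $b$ converge uniformly by Dini's theorem and are bounded in $C^\alpha$, so they converge in $C^{\alpha'}$. Next choose $r$ and $m$ with $C^\alpha\hookrightarrow H^{r,m}\hookrightarrow C^{\alpha'}$. Approximate each of the finitely many remaining $b_n=\Pi b_n$ in $H^{r,m}$ by smooth fields, and apply $\Pi$.

Extend the $\xi_n$ to elements of $C_c^\infty(\R^d;\R^d)$ and consider the flow
\[
d\phi_t(x)=-\sum_{n\le N}\xi_n(\phi_t(x))\circ dW^n,\qquad\phi_0(x)=x .
\]
We use the following standard facts \cite[Chapter 4]{Ku}. The $\phi_t$ restrict to volume preserving $C^\infty$-diffeomorphisms of $\overline\Dom$. As a $C^3(\overline\Dom)$-valued process, $\phi$ is locally H\"older continuous of every order below $1/2$. For $\psi\in\V$, the push-forward
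\[
\psi_t=T_t\psi:=(D\phi_t\,\psi)\circ\phi_t^{-1}
\]
is continuous in $t$ together with all its spatial derivatives, and
\begin{equation}\label{eq:push}
d\psi_t=\frac12\sum_nL_n^2\psi_t\,dt+\sum_nL_n\psi_t\,dW^n,\qquad L_n\psi=(\xi_n\cdot\nabla)\psi-D\xi_n\,\psi .
\end{equation}
Since the $\xi_n$ are solenoidal and tangent to the boundary, both $T_t$ and the Lie bracket $L_n$ map $\V$ into itself. Define the stopping time
\[
\rho=\inf\big\{t>0:[\phi]_{C^\vartheta([0,t];C^3(\overline\Dom))}\ge\eps\big\}\wedge\delta .
\]
The seminorm is continuous in $t$ and tends to $0$ as $t\downarrow0$. Hence $\rho>0$ a.s., and for fixed $\eps$ we have $\P(\rho<\delta)\to0$ as $\delta\downarrow0$. Moreover, $\rho$ is a measurable function of $(W^n)_{n\le N}$, so it is independent of $\F_0$.

\begin{lemma}\label{l:T}
Let $\eps$ be small and $t\le\rho$. Let $T_t^*\in\calL(X_0)$ be the adjoint of $T_t$ on $X_0^*$.
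\begin{enumerate}[{\rm(1)}]
\item $T_t$ and $T_t^{-1}$ have norm at most $C$ on $X_0^*$, $X_{1/2}$, $X_1$ and $Z_\mu$, and $T_t^*$ has norm at most $C$ on $X_{1/2}$.
\item $\|T_t^*AT_t-A\|_{\calL(X_1,X_0)}\le C\eps$.
\item $M(t):=T_{t\wedge\rho}^*T_{t\wedge\rho}-I$, $t\ge0$, has norm at most $C\eps$ in $C^\vartheta([0,\infty);\calL(E))$ for $E\in\{X_{1/2},X_{1-\theta}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\phi_t-\mathrm{id}\|_{C^3}\le\eps$. The formal $L^2$-adjoint of $T_t$ is $z\mapsto D\phi_t^\top(z\circ\phi_t)$. This map, $T_t$ and their inverses are uniformly bounded on $H^{r,m}$ for $0\le r\le2$ and $1<m<\infty$, and by duality also on $H^{s,q}$. The formal adjoint maps gradients onto gradients, so $T_t^{\pm1}$ preserve $\Ls^m$. They also preserve zero boundary values. On $X_{1/2}$ we have $T_t^*z=\Pi[D\phi_t^\top(z\circ\phi_t)]$. Now (1) follows from \eqref{eq:scale} and real interpolation between $X_{1/2}$ and $X_1$.

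For $v,\psi\in\V$ a change of variables gives
\[
\lb AT_tv,T_t\psi\rb=\int_\Dom D(D\phi_tv)(D\phi_t)^{-1}:D(D\phi_t\psi)(D\phi_t)^{-1}\,dx .
\]
Subtracting $\lb\nabla v,\nabla\psi\rb$ leaves a bilinear form in $(v,\nabla v)$ and $(\psi,\nabla\psi)$ whose coefficients have $C^1$-norm at most $C\eps$. Thus (2) follows from \eqref{eq:mult}.

Finally, $M(t)v=\Pi[(D\phi_t^\top D\phi_t-I)v]$ for $t\le\rho$, and this matrix field has norm at most $C\eps$ in $C^\vartheta([0,\rho];C^1(\overline\Dom))$. Both spaces in (3) are described by the first line of \eqref{eq:scale}. Hence (3) follows from \eqref{eq:mult}.
\end{proof}

In the moving frame the transport noise disappears, up to small terms and terms of lower order.

\begin{lemma}\label{l:transform}
Let $u$ be a solution on $[0,\sigma]$ with weight $w_\mu$, and let $\tau=\rho\wedge\sigma$. Then a.s.
\begin{equation}\label{eq:transformed}
T_t^*u(t)=u_0+\int_0^tT_r^*(\tilde f-Au)\,dr+\int_0^tT_r^*\tilde g\,dW,\qquad t\in[0,\tau],
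\end{equation}
where $\tilde f,\tilde g$ are progressively measurable and satisfy, a.e.\ in $(t,\omega)$,
\begin{equation}\label{eq:tilde}
\|\tilde f\|_{X_0}+\|\tilde g\|_Y\le C\eps\|u\|_{X_1}+C_\eps\big(\|u\|_{X_{1/2}}+\|f\|_{X_0}+\|g\|_Y\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $K:X_{1/2}\to Y$ and $K':Y\to X_{1/2}$ by
\[
Ku=(\Pi[D\xi_n^\top u])_{n\ge1},\qquad K'h=\sum_{n\le N}\Pi[D\xi_n^\top h_n].
\]
Their norms are at most $C_\eps$. Put $z=Bu+g$ and $e=B_\xi u+Ku$. For $\chi\in\V$ and $h\in Y$, integration by parts and the definitions give
\begin{equation}\label{eq:ibp}
\lb u,L_n\chi\rb=-\lb e_n,\chi\rb,\qquad\sum_n\lb h_n,L_n\chi\rb=\lb B_\xi^\star h-K'h,\chi\rb .
\end{equation}

Let $\psi\in\V$. Then $u$ is an It\^o process in the Hilbert space $\Hs^{-2,2}\supseteq X_0$, and by \eqref{eq:push} $\psi_t$ is one in its dual $\Hs^{2,2}$. The product rule gives
\begin{align*}
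d\lb u,\psi_t\rb={}&\Big[\lb f-Au-\tfrac12B^\star Bu,\psi_t\rb+\tfrac12\sum_n\lb u,L_n^2\psi_t\rb+\sum_n\lb z_n,L_n\psi_t\rb\Big]dt\\
&+\sum_n\big[\lb z_n,\psi_t\rb+\lb u,L_n\psi_t\rb\big]dW^n .
\end{align*}
Use the first identity in \eqref{eq:ibp} with $\chi=\psi_t$ and with $\chi=L_n\psi_t\in\V$. Then use the second with
\[
h=z-\tfrac12e=g+\tfrac12B_\xi u+B_\zeta u-\tfrac12Ku .
\]
Since $\V$ is dense in the separable space $X_0^*$, we obtain \eqref{eq:transformed} with
\[
\tilde g=z-e=g+B_\zeta u-Ku,\qquad \tilde f=f-\tfrac12B^\star Bu+B_\xi^\star h-K'h .
\]
Inserting $B=B_\xi+B_\zeta$, we find
\[
\tilde f=f+(B_\xi^\star-K')g+\tfrac12\big(B_\xi^\star B_\zeta-B_\zeta^\star B_\xi-B_\zeta^\star B_\zeta\big)u-\tfrac12B_\xi^\star Ku-K'(h-g).
\]
By \eqref{eq:Bbound} and \eqref{eq:approx}, the third term and $B_\zeta u$ are bounded by $C\eps\|u\|_{X_1}$. The fourth term and $Ku$ are bounded by $C_\eps\|u\|_{X_{1/2}}$. The map $u\mapsto K'(h-g)$ is linear and bounded from $X_1$ to $X_{1/2}$, hence compact from $X_1$ to $X_0$. Applying \eqref{eq:Ehrling} with $E=X_{1/2}$ yields \eqref{eq:tilde}.
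\end{proof}

\subsection{An estimate up to the first restart}
For a random time $\tau$ put
\begin{align*}
\mathcal N_\mu(u,\tau)&=\|u\|^p_{L^p(0,\tau,w_\mu;X_1)}+\sup_{0\le t\le\tau}\|u(t)\|^p_{Z_\mu}+\sup_{0<t\le\tau}t^\mu\|u(t)\|_{Z_0}^p,\\
\mathcal F_\mu(\tau)&=\int_0^\tau\big(\|f\|_{X_0}^p+\|g\|_Y^p\big)t^\mu\,dt .
\end{align*}
The second estimate below says that an early restart costs little.

\begin{lemma}\label{l:short}
There is a constant $C_0$ such that for every $\eta\in(0,1)$ one can choose $\eps$, $\delta$ and $C_1$ with the following property. Let $\mu\in\{0,\kappa\}$, let $u$ be a solution on $[0,\sigma]$ with weight $w_\mu$, and let $\tau=\rho\wedge\sigma$. Then
\begin{align*}
\E\,\mathcal N_\mu(u,\tau)&\le C_0\,\E\|u_0\|^p_{Z_\mu}+C_1\E\mathcal F_\mu(\tau),\\
\E\big[\one_{\{\rho<\delta\}}\mathcal N_\mu(u,\tau)\big]&\le\eta\,\E\|u_0\|^p_{Z_\mu}+C_1\E\mathcal F_\mu(\tau).
\end{align*}
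\end{lemma}

\begin{proof}
We may assume that the right-hand sides are finite. Abbreviate $\mathcal N=\mathcal N_\mu(u,\tau)$ and $\mathcal F=\mathcal F_\mu(\tau)$. Let $v(t)=T_t^{-1}u(t)$ and
\[
\hat f=\one_{[0,\tau]}\big((A-T^*AT)v+T^*\tilde f\big),\qquad\hat g=\one_{[0,\tau]}T^*\tilde g .
\]
By Lemmas \ref{l:T} and \ref{l:transform}, these belong to $L^p(\Omega;L^p(\R_+,w_\mu;X_0))$ and $L^p(\Omega;L^p(\R_+,w_\mu;Y))$. Let
\[
y=Su_0+y_1,\qquad y_1=S*\hat f+S\diamond\hat g .
\]
Since $T^*u=v+Mv$, subtracting the equation for $y$ from \eqref{eq:transformed} gives \eqref{eq:mass} almost surely.

Take $\eps$ so small that Proposition \ref{p:pert} applies, and apply it path by path on $\{\tau>0\}$. Then $u(t)=T_t\bar v(t)$ for a.e.\ $t\in(0,\tau)$. Both sides are continuous in $X_0$, so this holds for all $t\in[0,\tau]$. Lemma \ref{l:T}(1) and Proposition \ref{p:base}(1), (2) now give
\begin{equation}\label{eq:pathwise}
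\mathcal N\le C_2\|u_0\|_{Z_\mu}^p+C_2\|y_1\|^p_{\MR_\mu}\quad\text{a.s.},
\end{equation}
where $C_2\ge1$ is independent of $\eps$ and $\delta$. On $\{\tau=0\}$ this is trivial. In particular $\E\mathcal N<\infty$.

Since $Z_\mu\hookrightarrow X_{1/2}$ and $\tau\le\delta$, we have $\|u\|^p_{L^p(0,\tau,w_\mu;X_{1/2})}\le C\delta\mathcal N$. By Proposition \ref{p:base}(2), (3), Lemma \ref{l:T} and \eqref{eq:tilde},
\[
\E\|y_1\|^p_{\MR_\mu}\le\eps_1\E\mathcal N+C_\eps\E\mathcal F,\qquad\eps_1:=C\eps^p+C_\eps\delta .
\]
If $C_2\eps_1\le1/2$, then \eqref{eq:pathwise} gives the first estimate with $C_0=2C_2$. Next multiply \eqref{eq:pathwise} by $\one_{\{\rho<\delta\}}$ and use the independence of $\rho$ and $u_0$. This gives
\[
\E\big[\one_{\{\rho<\delta\}}\mathcal N\big]\le C_2\big(\P(\rho<\delta)+C_0\eps_1\big)\E\|u_0\|^p_{Z_\mu}+C_\eps\E\mathcal F .
\]
It remains to choose first $\eps$ and then $\delta$ small.
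\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\textit{Step 1. There is $\omega>0$ such that every solution on $[0,\sigma]$ satisfies}
\begin{equation}\label{eq:apriori}
\E\int_0^\sigma e^{-\omega t}\|u\|_{X_1}^pt^\kappa dt\lesssim\E\|u_0\|^p_{Z_\kappa}+\E\int_0^\sigma e^{-\omega t}\big(\|f\|_{X_0}^p+\|g\|_Y^p\big)t^\kappa dt,
\end{equation}
\textit{with a constant independent of $\sigma$.}
Apply Lemma \ref{l:short} with $\eta=2^{-\kappa-2}$, and choose $\omega$ with $C_0e^{-\omega\delta}\le\eta$. Let $\tau_0=0$ and $\tau_{k+1}=(\tau_k+\rho_k)\wedge\sigma$, where $\rho_k$ is the time $\rho$ built from the Brownian motions $W^n(\tau_k+\cdot)-W^n(\tau_k)$. As long as $\tau_k<\sigma$, the step $\rho_k$ is independent of $\F_{\tau_k}$ and has the law of $\rho>0$. Hence a.s.\ $\tau_k=\sigma$ for large $k$.

Put $|x|_t^p=\|x\|^p_{Z_\kappa}+t^\kappa\|x\|_{Z_0}^p$, where the last term is omitted if $t=0<\kappa$. Define
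\begin{gather*}
m_k=\one_{\{\tau_k<\sigma\}}e^{-\omega\tau_k},\qquad a_k=\E\big[m_k|u(\tau_k)|^p_{\tau_k}\big],\\
d_k=\E\int_{\tau_k}^{\tau_{k+1}}e^{-\omega t}\big(\|f\|^p_{X_0}+\|g\|_Y^p\big)t^\kappa dt .
\end{gather*}
The process $u^k=u(\tau_k+\cdot)$ solves \eqref{eq:lin} on $[0,\sigma-\tau_k]$ for the shifted data, filtration and noise. Let $\ell_k=\tau_{k+1}-\tau_k$. Since $(\tau_k+t)^\kappa\le2^\kappa(t^\kappa+\tau_k^\kappa)$, on $\{\tau_k<\sigma\}$ we have
\begin{align*}
Q_k&:=\|u\|^p_{L^p(\tau_k,\tau_{k+1},w_\kappa;X_1)}+|u(\tau_{k+1})|^p_{\tau_{k+1}}\\
&\le2^\kappa\big(\mathcal N_\kappa(u^k,\ell_k)+\tau_k^\kappa\mathcal N_0(u^k,\ell_k)\big).
\end{align*}
The factors $m_k$ and $\tau_k$ are $\F_{\tau_k}$-measurable. We can therefore apply Lemma \ref{l:short} to $m_k^{1/p}u^k$ with $\mu=\kappa$, and to $(m_k\tau_k^\kappa)^{1/p}u^k$ with $\mu=0$. Both have the required integrability because $\max\{t^\kappa,\tau_k^\kappa\}\le(\tau_k+t)^\kappa$. Adding the results and using $\ell_k\le\delta$, we obtain
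\[
\E[m_kQ_k]\le2^\kappa C_0a_k+Cd_k,\qquad\E\big[\one_{\{\rho_k<\delta\}}m_kQ_k\big]\le2^\kappa\eta a_k+Cd_k .
\]
Furthermore $m_{k+1}\le(\one_{\{\rho_k<\delta\}}+e^{-\omega\delta})m_k$. It follows that
\[
a_{k+1}\le2^\kappa(\eta+C_0e^{-\omega\delta})a_k+Cd_k\le\tfrac12a_k+Cd_k,
\]
so that $\sum_ka_k\le2a_0+2C\sum_kd_k$. The left-hand side of \eqref{eq:apriori} is at most $\sum_k\E[m_kQ_k]$, and \eqref{eq:apriori} follows.

\textit{Step 2. Existence and uniqueness.}
Uniqueness follows from Step 1. Fix $T<\infty$, and let $\mathbb U$ be the space of progressively measurable elements of $L^p(\Omega;L^p(0,T,w_\kappa;X_1))$. By Proposition \ref{p:base}, the operators
\[
\Gamma_\lambda u=-\tfrac12\lambda^2S*(B^\star Bu)+\lambda S\diamond(Bu),\qquad\lambda\in[0,1],
\]
are bounded on $\mathbb U$ and depend continuously on $\lambda$ in norm. If $(I-\Gamma_\lambda)u=h$, then $u-h$ solves \eqref{eq:lin} with $\lambda b$ in place of $b$ and with data $(0,-\frac12\lambda^2B^\star Bh,\lambda Bh)$. By Step 1 for $\lambda b$, each $I-\Gamma_\lambda$ is bounded below. By continuity and compactness the lower bound is uniform in $\lambda$. Since $\Gamma_0=0$, the method of continuity shows that $I-\Gamma_1$ is invertible. Thus $u=(I-\Gamma_1)^{-1}(Su_0+S*f+S\diamond g)$ is a solution on $[0,T]$. By uniqueness these solutions define a solution on $\R_+$.

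\textit{Step 3. Removal of the exponential weight.}
Let $\lambda=\omega/p$, and call \eqref{eq:lin} with $A+\lambda$ in place of $A$ the shifted problem. Multiplication by $e^{-\lambda t}$ shows that it is uniquely solvable and satisfies \eqref{eq:apriori} without the exponential factors. Let $u_1$ be its solution with data $(u_0,f,g)$. Then $\E\|u_1\|^p_{L^p(\R_+,w_\kappa;X_1)}\lesssim J$, and $u_2=u-u_1$ solves \eqref{eq:lin} with data $(0,\lambda u_1,0)$.

As $X_1\hookrightarrow\Ls^q$, we can apply Step 2 to these data with $\max\{s,0\}$ in place of $s$. By uniqueness, $u_2$ has paths in $L^2_\loc([0,\infty);\Hs^{1,2})$. For $x\in\Hs^{1,2}$ we have $\lb B_nx,x\rb=0$ and $\lb B^\star Bx,x\rb=\sum_n\|B_nx\|^2_{L^2}$. It\^o's formula for the square of the norm thus gives the pathwise identity
\begin{equation}\label{eq:energy}
\tfrac12\tfrac d{dt}\|u_2\|^2_{L^2}+\|\nabla u_2\|^2_{L^2}=\lambda\lb u_1,u_2\rb .
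\end{equation}
By Poincar\'e's inequality, $\|u_2(t)\|_{L^2}\le\lambda\int_0^te^{-c(t-r)}\|u_1(r)\|_{L^2}dr$ for some $c>0$. The right-hand side is dominated by the Hardy--Littlewood maximal function, and $w_\kappa$ is an $A_p$-weight. Hence $\E\|u_2\|^p_{L^p(\R_+,w_\kappa;L^2)}\lesssim J$.

Finally, $u_2$ solves the shifted problem with data $(0,\lambda u_1+\lambda u_2,0)$. Apply its estimate on $[0,T]$, and use \eqref{eq:Ehrling} with $R=I$ and $E=L^2$ to absorb $\lambda u_2$. Letting $T\to\infty$ gives $\E\|u\|^p_{L^p(\R_+,w_\kappa;X_1)}\lesssim J$.

\textit{Step 4. The remaining norms.}
We have $u=Su_0+S*(f-\frac12B^\star Bu)+S\diamond(Bu+g)$. The asserted estimate now follows from Step 3, \eqref{eq:Bbound} and Proposition \ref{p:base}.
\qed

\begin{remark}\label{r:stop}
By Step 1, a solution on a random interval $[0,\sigma]$ is the restriction of the solution on $\R_+$ with data $(u_0,\one_{[0,\sigma]}f,\one_{[0,\sigma]}g)$. Since the constants do not depend on the stochastic basis, the theorem also holds from any bounded stopping time $\tau$ on, with weight $(t-\tau)^\kappa$ and the same constants.
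\end{remark}

\section{Optimality of the spatial smoothness}\label{s:opt}

In this section we assume \eqref{eq:b} and $b\in C^1(\overline\Dom;\ell^2(\N;\R^d))$. We treat the Stokes system ($\iota=0$) and the Navier--Stokes system ($\iota=1$) together. Let $\sigma$ be a finite, strictly positive stopping time. A \emph{weak solution} on $[0,\sigma]$ is an adapted process whose paths are weakly continuous in $\Ls^2$ and lie in $L^2(0,\sigma;\Hs^{1,2})$, and which satisfies, for all $\psi\in\V$,
\[
d\lb u,\psi\rb=\big[-\lb\nabla u,\nabla\psi\rb-\tfrac12\lb B^\star Bu,\psi\rb+\iota\lb u\otimes u,\nabla\psi\rb\big]dt+\sum_n\lb B_nu,\psi\rb\,dW^n .
\]
For scalar equations, high regularity is known to force compatibility relations on the noise \cite{Fl}. Here the pressure turns them into nonlocal constraints on the solution itself.

\begin{theorem}\label{t:constraint}
Let $u$ be a weak solution on $[0,\sigma]$, let $q\in[2,\infty)$ and $r>1+1/q$, and let $\mathsf H$ be a symmetric matrix with trace zero. Then a.s., for every open interval $I\subseteq(0,\sigma)$ with $u\in L^2(I;H^{r,q})$,
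\[
\int_\Dom u(t,x)\cdot\mathsf Hb_n(x)\,dx=0\qquad\text{for all }t\in I,\ n\ge1 .
\]
\end{theorem}

\begin{proof}
We may assume that $r<2$. Put $\nu=r-1-1/q>0$ and $\ell(u)=(\lb u,\mathsf Hb_n\rb)_{n\ge1}$.

\textit{Step 1. Test functions.}
We use a cut-off in the spirit of Hopf \cite{Ho}. Let $\varrho$ be the distance to $\partial\Dom$ and $\Dom_\eps=\{\varrho<\eps\}$. Choose a smooth $\chi$ on $[0,\infty)$ which equals $1$ near $0$, is supported in $[0,1)$, and has $\int_0^1\chi=0$. In normal coordinates, $H^{r-1,q}$ embeds into $C^\nu([0,\varrho_0];L^q(\partial\Dom))$ for small $\varrho_0$. Hence for small $\eps$
\begin{equation}\label{eq:layer}
\int_{\Dom_\eps}|z|\,dx\lesssim\eps\|z\|_{H^{r-1,q}},\qquad\Big|\int_\Dom\chi(\varrho/\eps)z\,dx\Big|\lesssim\eps^{1+\nu}\|z\|_{H^{r-1,q}} .
\end{equation}
We also have Poincar\'e's inequality $\|u\|_{L^2(\Dom_\eps)}\lesssim\eps\|\nabla u\|_{L^2}$ for $u\in\Hs^{1,2}$.

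The antisymmetric matrix field $\Xi_{ij}=\frac1d\big((\mathsf Hx)_ix_j-(\mathsf Hx)_jx_i\big)$ has row-wise divergence $\mathsf Hx$. Let
\[
\Theta_\eps=\dive\big(\chi(\varrho/\eps)\Xi\big),\qquad\psi_\eps=\mathsf Hx-\Theta_\eps .
\]
Then $\psi_\eps$ is smooth, solenoidal and compactly supported in $\Dom$. Since $b$ is of class $C^1$ and tangent to the boundary, $\|(b_n\cdot\nabla\varrho)_n\|_{\ell^2}\lesssim\varrho$ near $\partial\Dom$. Therefore
\begin{equation}\label{eq:Theta}
|\nabla\Theta_\eps|\lesssim\eps^{-2}\one_{\Dom_\eps},\qquad\big\|((b_n\cdot\nabla)\Theta_\eps)_n\big\|_{\ell^2}\lesssim\eps^{-1}\one_{\Dom_\eps}.
\end{equation}

\textit{Step 2. Estimates for the tested equation.}
Write $y_\eps=\lb u,\psi_\eps\rb$ and $dy_\eps=a_\eps\,dt+c_\eps\,dW$. Since $\mathsf Hx$ is a gradient, $y_\eps=-\lb u,\Theta_\eps\rb=\int_\Dom\chi(\varrho/\eps)\,\Xi:Du\,dx$. So by \eqref{eq:layer},
\[
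|y_\eps|\lesssim\eps^{1+\nu}\|u\|_{H^{r,q}} .
\]
By \eqref{eq:layer}, \eqref{eq:Theta} and Poincar\'e's inequality, the three terms of the drift are bounded by multiples of $\eps^{-1}\|u\|_{H^{r,q}}$, $\eps^{-1/2}\|\nabla u\|_{L^2}$ and $\eps^{-1}\|u\|_{L^2}\|\nabla u\|_{L^2}$, respectively. Finally, $c_{\eps,n}=-\lb u,(b_n\cdot\nabla)\psi_\eps\rb=-\ell_n(u)+\lb u,(b_n\cdot\nabla)\Theta_\eps\rb$, so
\[
\|c_\eps+\ell(u)\|_{\ell^2}\lesssim\eps^{-1/2}\|u\|_{L^2(\Dom_\eps)}\lesssim\min\big\{\eps^{-1/2}\|u\|_{L^2},\ \eps^{1/2}\|\nabla u\|_{L^2}\big\}.
\]

\textit{Step 3. Conclusion.}
Fix a deterministic open interval $I$, and let $E$ be the event that $I\subseteq(0,\sigma)$ and $u\in L^2(I;H^{r,q})$. By Step 2, on $E$ we have as $\eps\downarrow0$
\[
\|y_\eps\|_{L^2(I)}=O(\eps^{1+\nu}),\quad\|a_\eps\|_{L^2(I)}=O(\eps^{-1}),\quad\|c_\eps\|_{L^\infty(I;\ell^2)}=O(\eps^{-1/2}),
\]
and $c_\eps\to-\ell(u)$ in $L^2(I;\ell^2)$. For $0\le\varphi\in C_c^\infty(I)$, It\^o's formula for $\varphi y_\eps^2$ gives, on $E$,
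\[
\int_I\varphi\|c_\eps\|^2_{\ell^2}dt=-\int_I\big(\varphi'y_\eps^2+2\varphi y_\eps a_\eps\big)dt-2\int_0^\sigma\varphi y_\eps c_\eps\,dW .
\]
On $E$, the first integral on the right tends to $0$. So does the quadratic variation of the second, which therefore tends to $0$ in probability on $E$. Thus $\int_I\varphi\|\ell(u)\|^2_{\ell^2}dt=0$ a.s.\ on $E$. Since each $\ell_n(u(t))$ is continuous in $t$, the theorem follows by using countably many $I$ and $\varphi$.
\end{proof}

\begin{corollary}\label{c:nostrong}
Suppose that $b\neq0$ if $d\ge3$, and that $Db_n+Db_n^\top\not\equiv0$ for some $n$ if $d=2$. Then there is a solenoidal $u_0\in C_c^\infty(\Dom;\R^d)$ with the following property. For every weak solution with initial value $u_0$ there is a random $t_0>0$ such that a.s.
\[
u\notin L^2(I;H^{r,q})
\]
for all $q\in[2,\infty)$, all $r>1+1/q$ and all nonempty open intervals $I\subseteq(0,t_0)$. In particular, there is no local solution in $L^2(0,\tau;H^2)$.
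\end{corollary}

\begin{proof}
By Theorem \ref{t:constraint}, applied to countably many pairs $(q,r)$, and by weak continuity, it suffices to find $u_0$, $n$ and $\mathsf H$ with $\lb u_0,\mathsf Hb_n\rb\ne0$. If there are none, then every $\mathsf Hb_n$ is curl free. This means that $\mathsf HG$ is symmetric for all $\mathsf H$, where $G=Db_n(x)$.

The choice $\mathsf H=e_ie_j^\top+e_je_i^\top$, $i\neq j$, gives $G_{ii}=G_{jj}$. As $G$ has trace zero, its diagonal vanishes. The choice $\mathsf H=\operatorname{diag}(h_1,\dots,h_d)$ gives $h_iG_{ij}=h_jG_{ji}$. For $d=2$ this says that $G$ is antisymmetric. For $d\ge3$ it says that $G=0$, so $b_n$ is constant, and tangency forces $b_n=0$. Both conclusions contradict the assumption.
\end{proof}

For the Stokes system with these data, Theorem \ref{t:main} gives $u\in L^p(\R_+;H^{r,q})$ for every $r<1+1/q$. So $1+1/q$ is the exact threshold. We do not decide the case $r=1+1/q$.

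\section{Applications to the Navier--Stokes equations}\label{s:NS}

We again assume only \eqref{eq:b}. Define $F$ by $\lb F(u),\psi\rb=\lb u\otimes u,\nabla\psi\rb$. A \emph{local solution} of \eqref{eq:NS} is a pair $(u,\sigma)$ for which there are bounded stopping times $\sigma_n\uparrow\sigma$ such that $u$ has paths in $L^p(0,\sigma_n,w_\kappa;X_1)\cap C([0,\sigma_n];Z_\kappa)$ and satisfies \eqref{eq:lin} on $[0,\sigma_n]$ with $f=F(u)$ and $g=0$. It is \emph{maximal} if it extends every other local solution.

\begin{theorem}\label{t:NS}
Let $q\in[2,2d)$, $p\in(2,\infty)$ and $s\le0$ satisfy
\[
\max\Big\{-\alpha,\,-1+\frac1q,\,-\frac dq\Big\}<s<\frac dq-1,\qquad\frac2p+\frac dq\le2+s,
\]
and let $\kappa=\frac p2(2+s-\frac dq)-1$, so that $Z_\kappa=\Bs^{d/q-1}_{q,p}$. For every $\F_0$-measurable $u_0:\Omega\to Z_\kappa$, the system \eqref{eq:NS} has a unique maximal solution $(u,\sigma)$, and $\sigma>0$ a.s. Moreover:
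\begin{enumerate}[{\rm(1)}]
\item A.s.\ $u\in H^{\beta,p}_\loc([0,\sigma),w_\kappa;X_{1-\beta})\cap C((0,\sigma);Z_0)$ for all $\beta\in[0,\frac12)$.
\item For every $t_0>0$,
\[
\P\Big(t_0<\sigma<\infty,\ \int_{t_0}^\sigma\|u(t)\|^p_{\Hs^{2/p+d/q-1,q}}dt<\infty\Big)=0 .
\]
\item $\P(\sigma<\infty)\le C\,\E\|u_0\|^p_{Z_\kappa}$, with $C$ independent of $u_0$.
\end{enumerate}
\end{theorem}

If $2/p+d/q=1$, then (2) is Serrin's $L^p(L^q)$-criterion.

\begin{proof}
The assumptions give $\kappa\in[0,\frac p2-1)$. Put $\beta_0=1-\frac{1+\kappa}{2p}$, so that $X_{\beta_0}=\Hs^{(s+d/q)/2,q}$. Define $m>1$ by $d/m=d/q-s$. Sobolev embedding gives $H^{-s,q'}\hookrightarrow L^{m'}$ and $X_{\beta_0}\hookrightarrow L^{2m}$. By H\"older's inequality and interpolation,
\begin{equation}\label{eq:F}
\begin{aligned}
\|F(x)-F(y)\|_{X_0}&\lesssim\big(\|x\|_{X_{\beta_0}}+\|y\|_{X_{\beta_0}}\big)\|x-y\|_{X_{\beta_0}},\\
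\|F(x)\|_{X_0}&\lesssim\|x\|_{X_{\beta_0}}^2\lesssim\|x\|_{Z_\kappa}\|x\|_{X_1}.
\end{aligned}
\end{equation}

We use the following special case of \cite[Theorem 4.8]{AV22a} and \cite[Theorem 4.11]{AV22b}. Let $X_0$ be a UMD space of type $2$, and let $X_1$ be the domain of an operator on $X_0$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$. Suppose that the linear problem satisfies the conclusions of Theorem \ref{t:main} and Remark \ref{r:stop} for the weights $w_\kappa$ and $w_0$, and that $F$ satisfies the first line of \eqref{eq:F}. Then every $\F_0$-measurable $u_0:\Omega\to Z_\kappa$ has a unique maximal solution, $\sigma>0$ a.s., (1) holds, and
\[
\P\big(\sigma<\infty,\ \|u\|_{L^p(0,\sigma;X_{1-\kappa/p})}<\infty\big)=0 .
\]
We have verified these hypotheses. Now $X_{1-\kappa/p}=\Hs^{2/p+d/q-1,q}$. By (1) with $\beta=\kappa/p$ and the weighted Sobolev embedding \cite[Corollary 3.11]{ALV}, the paths of $u$ lie in $L^p_\loc([0,\sigma);X_{1-\kappa/p})$. This gives (2).

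For (3) let $\tau=\inf\{t<\sigma:\|u(t)\|_{Z_\kappa}\ge\eps\}\wedge\sigma$. After further stopping we may assume that $\|u\|_{L^p(0,\sigma_n,w_\kappa;X_1)}\le n$. By \eqref{eq:F}, $\|F(u)\|_{X_0}\le C\eps\|u\|_{X_1}$ on $[0,\tau)$. Apply Theorem \ref{t:main} and Remark \ref{r:stop} on $[0,\tau\wedge\sigma_n]$. For a fixed small $\eps$ the nonlinearity can be absorbed, and letting $n\to\infty$ gives
\[
\E\|u\|^p_{L^p(0,\tau,w_\kappa;X_1)}+\E\sup_{t\le\tau,\ t<\sigma}\|u(t)\|^p_{Z_\kappa}\lesssim\E\|u_0\|^p_{Z_\kappa}.
\]
The first term and (2) show that $\P(\tau=\sigma<\infty)=0$. The second shows that $\P(\tau<\sigma)\lesssim\eps^{-p}\E\|u_0\|^p_{Z_\kappa}$.
\end{proof}

The last result is an analogue of Kato's $L^d$-theorem. It holds for every $\alpha>0$.

\begin{corollary}\label{c:Kato}
Let $u_0:\Omega\to\Ls^d$ be $\F_0$-measurable. Then Theorem \ref{t:NS} applies with $q=d$, $-\min\{\alpha,\frac12\}<s<0$ and $p>\max\{8,d\}$. The maximal solution satisfies a.s.
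\[
u\in C^{\beta/2,\beta}_\loc\big((0,\sigma)\times\overline\Dom\big)\qquad\text{for all }\beta\in(0,1).
\]
If $d=2$, then $\sigma=\infty$ a.s.
\end{corollary}

\begin{proof}
The first assertion holds because $\Ls^d\hookrightarrow\Bs^0_{d,p}$ for $p\ge d$. We claim that for $p_1>2$ and $q_1\ge d$, if $u\in L^{2p_1}_\loc((0,\sigma);L^{2q_1})$ a.s., then a.s.
\begin{equation}\label{eq:boot}
u\in H^{\beta,p_1}_\loc\big((0,\sigma);\Hs^{1-2\beta,q_1}\big)\cap C\big((0,\sigma);\Bs^{1-2/p_1}_{q_1,p_1}\big),\qquad\beta\in[0,\tfrac12).
\end{equation}
Indeed, let $\varphi\in C^\infty([0,\infty))$ vanish near $0$. Then $\varphi u$ solves \eqref{eq:lin} with data $(0,\varphi'u+\varphi F(u),0)$. The forcing has paths in $L^{p_1}_\loc([0,\sigma);\Hs^{-1,q_1})$. After stopping, Theorem \ref{t:main} with $(q_1,p_1,0,0)$ in place of $(q,p,\kappa,s)$ provides a solution with the regularity \eqref{eq:boot}. It equals $\varphi u$ by Remark \ref{r:stop}, applied with the parameters $(d,\min\{p,p_1\},0,s)$.

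Since $X_1\hookrightarrow L^{2d}$, we can first take $(p_1,q_1)=(p/2,d)$. This gives $u\in L^{p/2}_\loc((0,\sigma);L^m)$ for all $m<\infty$. Next we take $p_1=p/4$ and $q_1$ large, which shows that $u$ is locally bounded on $(0,\sigma)\times\overline\Dom$. So \eqref{eq:boot} holds for all large $p_1$ and $q_1$, and Sobolev embedding gives the H\"older regularity.

Let $d=2$. By \eqref{eq:boot} we can argue as for \eqref{eq:energy} on $[t_0,\sigma)$. Since $\lb F(u),u\rb=0$, on $\{t_0<\sigma\}$ we obtain
\[
\|u(t)\|_{L^2}^2+2\int_{t_0}^t\|\nabla u\|_{L^2}^2dr=\|u(t_0)\|^2_{L^2},\qquad t\in[t_0,\sigma).
\]
By interpolation, $u\in L^p(t_0,\sigma;\Hs^{2/p,2})$. Theorem \ref{t:NS}(2) gives $\P(t_0<\sigma<\infty)=0$, and we let $t_0\downarrow0$.
\end{proof}

\end{document}
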